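# How negative can the QCD trace anomaly be at the core of stable twin stars?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the lowest value that the normalized trace anomaly, $\Delta=1/3-P/\epsilon$, can take at the center of a radially stable relativistic star. The equation of state is arbitrary apart from causality and thermodynamic stability, and may contain any finite number of first-order transitions with rapid conversion. We prove that $\Delta_c\ge\Delta_*\simeq-0.337$, with equality only for the maximum-mass star of the self-bound equation of state $P=\epsilon-b$. Twin stars realize every value between $\Delta_*$ and $1/3$, so the bound is optimal for them too. The same argument gives an analytic proof of the causal compactness limit $M/R\le u_*\simeq0.354$. We also show that slow conversions allow stable stars with $\Delta_c<\Delta_*$.

## I. Introduction

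The normalized trace anomaly $\Delta=1/3-P/\epsilon$ measures how far cold QCD matter is from conformality. Causality and thermodynamic stability confine it to $-2/3\le\Delta\le1/3$, and Fujimoto et al. [1] conjectured that it is never negative.

Jiménez, Lazzari and Gonçalves [2] tested this conjecture in twin stars, which are stable stars of equal mass and different radii produced by a strong first-order transition. In a numerical scan of constant-sound-speed quark cores, they found stable configurations reaching $\Delta\simeq-0.35$. They also suggested that negative values might be required for twins to exist. A scan cannot tell whether another equation of state (EoS), or a sequence of transitions, would go much lower.

Two lines of work bear on this question. Cai, Li and Ma [3] obtained the effective limit $P_c/\epsilon_c\lesssim0.385$ from an expansion around the stellar center. It does not hold for every causal EoS, as the stars of Ref. [2] show.

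The second line starts from the "maximally compact" EoS $P=\epsilon-b$, with constant $b$ [4, 5]. Its maximum-mass star has [6]

$$
P_c=2.034\,b,\qquad \epsilon_c=3.034\,b,\qquad R=2.824\,M. \tag{1}
$$

Lattimer and Prakash [6] used this star to estimate limits on $P_c$ and $\epsilon_c$ separately, which does not limit their ratio. Recently Sun and Lattimer [7], following Rhoades and Ruffini [8], applied Pontryagin's principle with numerically evaluated switching functions. They extremized the mass, radius and other global observables, and obtained the compactness in Eq. (1) as the maximum. The ratio $P_c/\epsilon_c$ is not among those observables. It can be arbitrarily close to 1 in equilibrium, so any bound must come from radial stability, which phase transitions can destroy and restore along a sequence.

In this work we prove that the star of Eq. (1) has the lowest central trace anomaly of all stable causal stars with rapid conversions. To our knowledge, this is the first sharp bound of its kind. The proof is analytic, and Eq. (1) only supplies the decimal values of the constants.

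The paper is organized as follows. Section II gives the equilibrium and stability equations, and Sec. III introduces a family of comparison stars. Section IV proves the bound and treats slow conversions. Section V discusses twin stars, and Sec. VI concludes. Two appendices contain the proofs of the technical lemmas. We set $G=c=1$.

## II. Essentials of stars with phase transitions

### A. Causal matter in equilibrium

**Equation of state.** We call $\epsilon(P)\ge0$ *causal* if it is piecewise $C^1$, has finitely many upward jumps (Maxwell transitions), and satisfies $d\epsilon/dP=c_s^{-2}\ge1$. We consider static spherical stars of mass $M$ and finite radius $R>2M$, with $0<c_s\le1$ at the center. We write $w=\epsilon+P$ and $X_c=P_c/\epsilon_c$.

Causality makes $\epsilon-P$ a nondecreasing function of $P$. It is positive inside the star, since otherwise $\epsilon=P$ at all lower pressures and $P$ could not vanish at finite radius. In particular, $0<X_c<1$.

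**Hydrostatic equilibrium.** From Bondi's variables [9], $u=m(r)/r$ and $p=4\pi r^2P$, define

$$
y=\frac{u+p}{1-2u},\qquad g=\frac{2u}{u+p},\qquad \kappa=\frac{4\pi r^2w}{u+p},\qquad k=2-g-y,\qquad V=4-k .
$$

The pair $(y,g)$ determines $(u,p)$. The center has $y=0$, $g=2/(1+3X_c)$ and $\kappa=1+g$. The surface has $g=2$. Inside the star $\kappa>2-g$, because $\epsilon>P$.

With a dot for $d/dt$, where $t=\ln r$, the TOV equations are

$$
\dot u=(u+p)(\kappa-1),\qquad \dot p=(u+p)(2-g-\kappa y),\qquad \dot P=-wy .
$$

A star therefore traces a continuous path in the $(y,g)$ plane with velocity $\mathsf A+\kappa\mathsf C$, where

$$
\mathsf A=y(1-g-2y)\,\partial_y-(2-g)(1+g)\,\partial_g,\qquad
\mathsf C=y(1+y)\,\partial_y+(2-g+gy)\,\partial_g . \tag{2}
$$

Note that $\mathsf A+\mathsf C=k\mathsf Y$, where $\mathsf Y=y\partial_y-g\partial_g$ equals $(u+p)\partial_p$ at fixed $u$. The EoS enters only through

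$$
\dot\kappa=\kappa\left[1+g-\kappa+(\kappa-1-c_s^{-2})\,y\right] \tag{3}
$$

and through the downward jumps of $\kappa$ at interfaces.

### B. Radial stability with rapid and slow conversions

As in Ref. [2], perturbations obey the equilibrium EoS within each phase, and *stable* means $\omega_0^2\ge0$ for the fundamental radial mode. At zero frequency, the equations [10] for $\xi=\Delta r/r$ and the Lagrangian perturbation $\Delta P$ read

$$
\dot\xi=(y-3)\,\xi-\frac{\Delta P}{c_s^2w},\qquad
\frac{d\,\Delta P}{dt}=wyV\xi-(1+\kappa)\,y\,\Delta P . \tag{4}
$$

At an interface $\Delta P$ is continuous. Slow conversion also keeps $\xi$ continuous, whereas rapid conversion keeps $\xi+\Delta P/(wy)$ continuous [11]. We always take the regular solution of Eq. (4) with $\Delta P(0)>0$.

**Lemma 1.** *A star is stable if and only if $\Delta P>0$ for $0\le r<R$.*

*Proof.* Let $\zeta=r^3e^{-\nu/2}\xi$, with $e^\nu=-g_{tt}$. The pulsation problem has the self-adjoint form [10, 11]

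$$
L\zeta\equiv-(\Pi\zeta')'-q\zeta=\omega^2\varpi\zeta,\qquad \Pi,\varpi>0 .
$$

Here $-\Pi\zeta'$ is a positive multiple of $\Delta P$, and $q$ is a positive multiple of $yV>0$.

Suppose $\Delta P(r_0)=0$ with $r_0<R$, and continue $\zeta$ as a constant beyond $r_0$. This trial function satisfies all junction and boundary conditions, and $\int\zeta L\zeta\,dr=-\int_{r_0}^Rq\zeta^2dr<0$. The star is then unstable. Conversely, if $\Delta P>0$, then $\zeta$ has no node and $\Pi\zeta'/\zeta\ge0$ at $R$, which is Sturm's criterion for $\omega_0^2\ge0$. ∎

**Removing the sound speed.** For rapid conversions, both $a=\xi+\Delta P/(wy)$ and $B=\kappa\Delta P/(wy)$ are continuous. Equation (4) becomes

$$
\dot a=(g-1+2y)\,a-(1+2y)B,\qquad \dot B=\kappa Va-[2-g+\kappa(2+y)]\,B . \tag{5}
$$

The ratio $h=a/(B-a)$ equals $1/g$ at the center and obeys

$$
\dot h=f_0+\kappa f_1,\qquad f_0=-(1+2y)(1+h),\qquad f_1=h\,(2+y-gh). \tag{6}
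$$

A zero of $\Delta P$ corresponds to $h=-1$.

We will often use the following **positivity rule**. Suppose $Z$ is bounded near the center, jumps only upward, and satisfies $\dot Z\ge cZ$, with $c$ tending to a negative constant at the center. Then $Z\ge0$, and once $Z$ is positive it stays positive. This follows from $Z(t)\ge Z(t_0)\exp\int_{t_0}^tc\,dt'$ on letting $t_0\to-\infty$.

## III. Comparison with causal-limit stars

**The reference family.** Stars with $\epsilon=P+b$ form, up to scale, a family labeled by $X_c\in(0,1)$. We follow each one from its center to its surface or to the first zero of $\Delta P$, whichever comes first, and call this path an *arc*. On the arcs, we denote $X_c$, $\kappa$ and $h$ by $\hat X$, $K$ and $H_c$. Their velocity is $\mathsf F=\mathsf A+K\mathsf C$. We use them as a field of extremals, as in the classical calculus of variations.

**Lemma 2.** *The family of arcs maps locally diffeomorphically into the $(y,g)$ plane, centers and end points included. Away from the centers,*

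$$
\mathsf Y\hat X>0,\qquad 1<K<1+g,\qquad g>\tfrac12,\qquad -1\le H_c\le 1/g .
$$

The proof is in Appendix A. Thus $\hat X$, $K$ and $H_c$ are locally smooth functions of $(y,g)$. We will not need global injectivity.

On arcs that reach the surface, let $H_s$ be the solution of Eq. (6) with $H_s=-1$ at the surface. Since $\dot h=-KV<0$ at $h=-1$, and solutions do not cross, $-1\le H_s\le H_c$. For $H=H_c$ or $H=H_s$, define

$$
E[H]=\mathsf AH-f_0(H). \tag{7}
$$

**Lemma 3.** *$E[H_c]>0$ on every arc. On arcs that reach the surface, $E[H_s]>0$ strictly between the center and the surface.*

This is the key inequality, and it is proved in Appendix B. It expresses that lowering the density below its causal-limit value always drives $h$ toward instability.

**The critical star.** The arcs have exactly one stability threshold, as we now show.

Let $\sigma=-\Delta P/(w\xi)$. It equals 3 at the center and obeys

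$$
\dot\sigma=\sigma(3-\sigma-Ky)-yV . \tag{8}
$$

For small $X_c$, $y$ stays small and $\sigma$ stays near 3, so the star is stable. For $X_c=1$, the solution tends to the singular one, $y=g=K=1$ [12], at which $\dot\sigma\le-3$. Hence $\sigma$ vanishes at a finite radius where $P>0$, and the same holds for $X_c$ near 1. Zeros of $\sigma$ are simple, so strict stability and instability are both open conditions on $X_c$.

Along the surface line $g=2$, the field $\mathsf A$ is tangent to the line and $k=-y$. From $\mathsf F\hat X=0$ we get

$$
\mathsf A\hat X=\frac{Kk}{K-1}\,\mathsf Y\hat X<0,\qquad \mathsf Au=-u<0 .
$$

So $M/R$ increases with $X_c$. For a marginal star, $H_c(R)=-1$, and Lemma 3 gives $\mathsf AH_c=E[H_c]>0$. Every marginal value therefore has stable stars just below it and unstable stars just above it, and there can be only one such value, $X_*$.

The arcs that reach the surface are exactly those with $\hat X\le X_*$. Equation (A4) below gives $dM/dP_c\propto B(R)$, so $X_*$ labels the first mass maximum, which is the star of Eq. (1). We call it the *critical star*, and write

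$$
X_*\simeq0.670,\qquad \Delta_*=\tfrac13-X_*\simeq-0.337,\qquad u_*=(M/R)_*\simeq0.354 .
$$

## IV. Trace anomalies of stable stars

### A. Rapid conversions

**Theorem.** *Every stable star with a causal EoS and rapid conversions at all interfaces satisfies*

$$
\Delta_c\ge\Delta_*,\qquad M/R\le u_* . \tag{9}
$$

*Equality in either holds only for the critical star. Moreover, $P(r)\le X_*\bar\epsilon(r)$ at every radius, where $\bar\epsilon=3m/(4\pi r^3)$.*

*Proof.* By Lemma 2, the path of the star can be lifted, starting at its center, to the family of arcs. This assigns to each radius a reference star with the same $(y,g)$, and $\hat X\to X_c$ at the center.

**Step 1: comparison.** Put $D=K-\kappa$. The velocity of the path is

$$
\mathsf F-D\,\mathsf C=\frac{\kappa}{K}\,\mathsf F+\frac DK\,\mathsf A .
$$

Equation (3) with $c_s\le1$ gives

$$
\dot D\ge\left[1+g-2y+(K+\kappa)(y-1)-\mathsf CK\right]D ,
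$$

and $D$ jumps upward at interfaces. At the center $\mathsf CK=2-g$, so the bracket tends to $-3$. By the positivity rule $D\ge0$, and $D$ stays positive once it is positive.

For $H=H_c$ or $H_s$, Eqs. (6) and (7) give

$$
\frac{d}{dt}(H-h)=\left\{\kappa\,[2+y-g(H+h)]-1-2y\right\}(H-h)+\frac DK\,E[H]. \tag{10}
$$

For $H=H_c$, the coefficient in braces tends to $-1$ at the center. Lemma 3 and the positivity rule yield $h\le H_c$. Together with Lemma 1,

$$
-1<h\le H_c\qquad(r<R). \tag{11}
$$

We will also need

$$
\frac{d\hat X}{dt}=\frac{Dk}{K-1}\,\mathsf Y\hat X . \tag{12}
$$

**Step 2: the lift reaches the surface.** Add the arc $X_c=1$, which has finite length, to the family. Away from the center of the star, $u$ is bounded below, while arcs with $\hat X\to0$ shrink to $u=0$. The lift therefore stays in a compact set.

Consider a limit point of the lift at a radius $r<R$. It is not on the arc $X_c=1$, because there $K=2-g$, whereas $K\ge\kappa>2-g$. It is not the end of an arc, because $g<2$ and $H_c>-1$ by Eq. (11). So the lift continues, and it exists for all $r<R$.

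As $r\to R$, every limit point has $g=2$. It is therefore the surface of an arc with $\hat X\le X_*$. This proves $M/R\le u_*$.

**Step 3: $\hat X$ never exceeds $X_*$.** Define

$$
H_*=\begin{cases}H_s,&\hat X\le X_*,\\ H_c,&\hat X\ge X_*.\end{cases}
$$

The two definitions agree on the critical arc. Hence $H_*$ is locally Lipschitz along the path, and it obeys Eq. (10) almost everywhere with $E>0$. By Step 2, $H_*\to-1$ as $r\to R$.

Suppose $\hat X>X_*$ at some radius. There $H_*-h\ge0$ by Eq. (11). By Step 2, $\hat X$ cannot stay constant afterwards, so Eq. (12) forces $D>0$ somewhere farther out. Equation (10) then makes $H_*-h$ strictly positive.

The coefficient in Eq. (10) is bounded up to $r=R$, so this difference stays bounded away from zero. Since $H_*\to-1$, it follows that $h<-1$ before the surface, contradicting Eq. (11).

Thus $\hat X\le X_*$ everywhere, and in particular $X_c\le X_*$. The ratio $P/\bar\epsilon=p/(3u)$ is the same for the star and for its reference star. In the latter, $P/\bar\epsilon\le P/\epsilon\le\hat X$, which proves the last statement.

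**Step 4: equality.** Let $X_c=X_*$, and suppose $D\not\equiv0$. If $D>0$ all the way to the center, where $k>0$, then Eq. (12) gives $\hat X>X_*$, which is impossible. Otherwise the star follows the critical arc, with $h=H_*$, until $D$ becomes positive. Equation (10) then leads to the contradiction of Step 3.

If instead $M/R=u_*$, then $H_c\to-1$ at the surface, so $H_c-h\to0$. Equation (10) again forces $D\equiv0$. In both cases the star is the critical one. ∎

### B. Slow conversions

The assumption of rapid conversion cannot be dropped.

**Proposition 1.** *With slow conversion, there are stable causal stars with $\Delta_c<\Delta_*$.*

*Proof.* Take the critical star with $b=1$. For $P<P_t$, replace its EoS by $\epsilon=P+b_0$, with fixed $0<b_0<1$ and small $P_t$. The ratio $\Psi=-\Delta P/\xi$ is continuous at a slow interface, and Eq. (4) gives

$$
\frac{d\Psi}{dP}=V+\frac{2y-3}{wy}\,\Psi+\frac{\kappa}{w}\,\Psi+\frac{\Psi^2}{w^2y}.
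$$

Let $y_*=u_*/(1-2u_*)\simeq1.21$. In the thin outer layer, both the original and the modified star have $\Psi=(4+y_*)P+O(P_t^2)$.

The ratio $\kappa/w=4\pi r^2/(u+p)$ does not depend on $w$. By Eq. (2), $dV/dP$ equals $(1+2y_*)/w$ plus terms that are independent of $w$ to leading order. Subtracting the equations for the two stars and integrating to $P=0$, we find for the modified star

$$
\begin{aligned}
\Psi(R)&=\left(\frac1{b_0}-1\right)\frac{P_t^2}{2}\left[1+2y_*-\frac{(4+y_*)(2y_*-3)}{y_*}\right]+O(P_t^3)\\
&=\frac{2(3-y_*)}{y_*}\left(\frac1{b_0}-1\right)P_t^2+O(P_t^3)>0 .
\end{aligned}
$$

Since $\Psi$ can cross zero only downward as $r$ grows, it is positive throughout. By continuity it remains positive when $X_c$ is raised slightly above $X_*$, and Lemma 1 applies. ∎

## V. Discussion

### A. Which values do twin stars reach?

**Proposition 2.** *With rapid conversions, the central trace anomalies of stable hybrid twins fill exactly the interval $(\Delta_*,1/3)$.*

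*Proof.* The Theorem excludes all other values. Fix $X_c<X_*$. Take $\epsilon=P+1$ above $P_t=b^{5/4}$ and $\epsilon=P+b$ below it, and let $b\to0$. The jump eventually exceeds Seidov's threshold $(\epsilon_t+3P_t)/2$ [13].

The core of the hybrid star tends to a strictly stable reference star. Across its envelope,

$$
\int y\,dt=\int\frac{dP}{w}=\tfrac12\ln(1+2b^{1/4})\to0 ,
$$

while $y$ stays bounded below. The envelope is therefore thin, and $h$ changes by $o(1)$ across it. So the hybrid star is stable, and its mass has a finite limit.

Stars made only of the light phase have $X_c\le b^{1/4}$ and are stable. Their masses cover an interval from zero to a value of order $b^{3/8}b^{-1/2}\to\infty$. One of them has the mass of the hybrid star and a much larger radius. ∎

For $X_c<1/3$, both twins have $\Delta>0$ throughout. Twinning alone therefore does not require a negative trace anomaly, in line with the positive-$\Delta$ example noted in Ref. [2]. Our construction imposes no nuclear or observational constraints, and these may narrow the interval.

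### B. Away from the center

On the hadronic side of an interface, $P/\epsilon$ can exceed its central value. For the usual twin-star models, the bound nevertheless holds everywhere.

**Corollary.** *Suppose the EoS is causal, the quark phase has constant sound speed, and the hadronic $P/\epsilon$ is largest at the transition pressure $P_t$. Suppose also that the hadronic star with $P_c=P_t$ is stable. Then every hybrid star that is stable with rapid conversion has $\Delta(r)\ge\Delta_*$ at all radii.*

*Proof.* The Theorem, applied to that hadronic star, bounds $P/\epsilon$ in the whole hadronic phase. In the quark phase $P/\epsilon$ is monotonic, so it is largest either at the center or at the interface. The Theorem bounds the first value, and the second is below the hadronic one. ∎

This explains the result of Ref. [2]. Read as a rounded number, $\Delta\simeq-0.35$ means that their scan already reaches the neighborhood of the absolute limit. Read literally, it cannot be the central value of any star that is stable with rapid conversions.

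## VI. Conclusions and outlook

Radial stability raises the causal lower limit on the central trace anomaly from $-2/3$ to $\Delta_*\simeq-0.337$. No choice of sound-speed profile or of rapid first-order transitions goes lower, and twin stars come arbitrarily close. The same comparison proves the compactness limit of Refs. [5–7] for all such stars, without numerical evaluation of switching functions.

We have not determined the optimal constant for slow conversions, which Proposition 1 shows to be strictly lower. Also open are the pointwise bound beyond the hypotheses of the Corollary, and the effects of rotation and of frozen composition within a phase.

## Appendix A: Proofs about the causal-limit family

On an arc, define

$$
\lambda=K-1,\qquad \delta=g-\lambda,\qquad j=K+g-2,\qquad \ell=1-gh .
$$

We have $j=4\pi r^2b/(u+p)>0$ and, off center, $\delta=3(\bar\epsilon-\epsilon)/(\bar\epsilon+3P)>0$. Since $j+\delta=2g-1$, it follows that $g>1/2$. Equations (2) and (3) give

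$$
\begin{aligned}
\dot\lambda&=K[\delta+(K-2)y], & \dot g&=Kgy-(2-g)\delta, & \dot j&=j(\delta+Ky),\\
\dot k&=k(\delta-y)-\lambda yV, & \dot\delta&=Ky(1+\delta)-(3-\delta)\delta .
\end{aligned}\tag{A1}
$$

**Positivity of $\lambda$.** Let $\Xi=\lambda\sigma-k$ and $\rho=\Xi/j$. Equations (8) and (A1) give $\dot\Xi=(\delta-y-\sigma)\Xi+2j\sigma$, and hence

$$
\dot\rho=\sigma(2-\rho)-(1+K)\,y\rho . \tag{A2}
$$

At the center $\rho=2$. Since $\sigma\ge0$ on the arc, the positivity rule, applied to $\rho$ and then to $2-\rho$, gives $0<\rho<2$ off center.

At a first zero of $\lambda$ we would have $-k=\rho j$ and $j=g-1$. Then $\dot\lambda=g-y=(2-\rho)j>0$, which is impossible. So $\lambda>0$.

**Range of $h$.** By the definitions,

$$
h=\frac{\sigma-y}{y+\lambda\sigma},\qquad 1-\lambda h=\frac{Ky}{y+\lambda\sigma}>0,\qquad \sigma=\frac{y(1+h)}{1-\lambda h}. \tag{A3}
$$

Thus $h$ is finite and $h\ge-1$. Equation (6) gives $\dot\ell=2\delta(1+gy)/g+c\,\ell$, with a coefficient $c$ that tends to $-1$ at the center. So $\ell\ge0$, which means $h\le1/g$.

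**Local coordinates.** Let $\partial_c$ be the derivative with respect to $P_c$ at fixed $P$ and $b$. Linearizing the TOV equations shows that the pair $(a,B)$ defined by

$$
\partial_c\ln r=a,\qquad \partial_cu=(u+p)(B-a),\qquad \partial_cp=(u+p)(2-g)\,a \tag{A4}
$$

solves Eq. (5). Near the center $r^2\propto P_c-P$, so $a>0$ and $a/(B-a)\to1/g$. This is therefore the regular solution, and $B-a>0$ along the arc. Comparing the $u$ and $p$ components gives

$$
\frac{\partial_c}{B-a}-\frac{\mathsf F}{\lambda}
=\left[(2-g)h+y-\frac k\lambda\right]\mathsf Y
=\frac{(1-\lambda h)\,\Xi}{\lambda}\,\mathsf Y . \tag{A5}
$$

The coefficient is positive. Hence $\partial_c$ and $\mathsf F$ are independent, and $\mathsf Y\hat X>0$.

Near the center, the solutions are smooth in $(X_c,r^2)$, with $y\propto r^2$ and $g=2/(1+3X_c)$ at $r=0$. So $(y,g)$ are coordinates there too. This proves Lemma 2.

**Three further inequalities.** Applying Eq. (A5) to $\ln[(u+p)j]=\ln(4\pi r^2b)$ gives $1+\mathsf Yj/j=-2/\Xi$. Equivalently,

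$$
\mathsf YK=-\lambda-\iota,\qquad \iota\equiv 2/\rho-1 .
$$

Appendix B needs

$$
\iota\ge\delta,\qquad \delta\le gy\ \text{ wherever } gy\le\tfrac14,\qquad \sigma>2k . \tag{A6}
$$

For the first, set $\Sigma=\sigma(1+\delta)-3+\delta$. Equations (8), (A1) and (A2) give

$$
\dot\Sigma=(\delta-\sigma)\Sigma-(1+\delta)(1+y+\delta)\,y,
$$

$$
\frac{d}{dt}(\iota-\delta)=\left[(1+K)y-\sigma(1+\iota+\delta)\right](\iota-\delta)+(1+\delta)y-\delta\Sigma .
$$

The positivity rule gives $\Sigma\le0$, and then $\iota\ge\delta$.

For the second, note that $\delta/y\to(1+g)/5<g$ at the center, and that $gy=2u/(1-2u)$ increases along the arc. At a point where $\delta=gy\le1/4$,

$$
\frac{d}{dt}(\delta-gy)=y\left[(1+\delta)^2-4g\right]<0 ,
$$

so no first crossing can occur.

The third inequality holds at the center. At a first point with $\sigma=2k$, the condition $\Xi=(2\lambda-1)k>0$ implies $k>0$ and $\lambda>1/2$. Since $\lambda<g\le2$,

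$$
\frac{d}{dt}(\sigma-2k)=(2\lambda-1)\,yV+2k\left[j+(2-\lambda)y\right]>0 ,
$$

which is impossible.

## Appendix B: Proof of the sign of $E$

In this appendix $h$ stands for either $H_c$ or $H_s$, so that $h\ge-1$ and $\ell=1-gh\ge0$. The quantities $K,\lambda,\delta,\iota,\sigma$ always belong to the arc. Since $\mathsf Fh=f\equiv f_0+Kf_1$, we have

$$
\mathsf Ah=f_0+E,\qquad \mathsf Ch=f_1-E/K .
$$

Adding these, and setting $W=\mathsf Yh-gh^2$, gives

$$
\frac{\lambda}{K}\,E=kW+N, \tag{B1}
$$

where

$$
\begin{aligned}
N&=1+2y+(y-1)h+g(1+k)h^2\\
&=2g(1+gy)h^2+(2g-1+y+4gy)\,h\ell+(1+2y)\ell^2 .
\end{aligned}
$$

**1. $N$ is positive.** For $h\ge0$ this follows from the second form. For $-1\le h<0$, the first form gives

$$
N\ge h^2\left[2+g(3-g)-y(g-1)\right].
$$

The bracket is clearly positive for $g\le1$. For $1\le g\le2$, Buchdahl's inequality $u<4/9$ [14], valid at every radius when the density does not increase outward, gives

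$$
y(g-1)\le gy/2<4\le2+g(3-g).
$$

**2. Evolution of $W$.** From Eq. (2), $[\mathsf C,\mathsf Y]=\mathsf Y-\mathsf C$. Using $\mathsf F=k\mathsf Y+\lambda\mathsf C$, $\mathsf Yk=g-y$ and $\mathsf YK=-\lambda-\iota$, we obtain

$$
[\mathsf F,\mathsf Y]=(y-\delta)\mathsf Y+\iota\,\mathsf C .
$$

Apply this to $h$, and eliminate $E$ with Eq. (B1). With $f_h=\partial f/\partial h$, the result is

$$
\dot W=\left(f_h+y-\delta-\frac{\iota k}{\lambda}\right)W-\left(\frac{\iota}{\lambda}N-S\right), \tag{B2}
$$

where

$$
\begin{aligned}
S&=-2y(1+h)+Kh(y+gh)-\lambda f_1+(f_h+y-\delta)gh^2-\dot g\,h^2-2ghf\\
&=2\delta h\,[\ell+(1+gy)h]-y\ell(2\ell+h).
\end{aligned}
$$

By Eq. (A6), $\iota/\lambda\ge\delta/g$. Therefore

$$
\frac\iota\lambda N-S\ \ge\ \ell\left\{\left[y+\frac\delta g(y+4gy-1)\right]h+\left[2y+\frac\delta g(1+2y)\right]\ell\right\}.
$$

The first bracket is nonnegative. This is evident when $gy\ge1/4$, and follows from Eq. (A6) otherwise. So the right side is nonnegative for $h\ge0$. For $h<0$, we have $\ell\ge(1+g)|h|$, and the braces are at least

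$$
|h|\left[y(1+2g-2\delta)+\delta V/g\right]>0 ,
$$

since $\delta<g$. In all cases,

$$
\frac{\iota}{\lambda}N-S\ge0 . \tag{B3}
$$

**3. Zeros of $E$.** Equation (2) also gives $[\mathsf A,\mathsf C]=k\mathsf C+yV\mathsf Y$. At a point where $E=0$, direct evaluation gives

$$
[\mathsf A,\mathsf C]h=-2-3y+(2g+3y+3gy)h+(2+2g-g^2+2gy)h^2-\dot E/K .
$$

At such a point $\mathsf Ch=f_1$ and $k\mathsf Yh=f_0+f_1$. Equating the two expressions for the commutator yields

$$
k\dot E=2K\mathcal M,\qquad \mathcal M=2yQ+kT, \tag{B4}
$$

with

$$
Q=1+2y+(y-1)h+gh^2,\qquad T=-(1+y)^2+2(g+y+gy-1)h+(1+2g-g^2)h^2 .
$$

Equivalently, $\mathcal M=m_0h^2+m_1h\ell+m_2\ell^2$, where

$$
\begin{aligned}
m_0&=k+gy\,(4+2gy+g^2y+gy^2),\\
m_1&=2y\,[3+(4g-1)y]-2k(1+y)(1+gy),\\
m_2&=2y(1+2y)-k(1+y)^2 .
\end{aligned}
$$

We claim that, off center, $\mathcal M>0$ whenever $k\le0$, and also when $k>0$ and $h=H_c$. Note that $Q>0$ for $-1\le h<0$. There are four cases.

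*(i) $k\le0$, $h\ge0$.* All three $m_i$ are positive, since $k\ge-y$ and $g>1/2$.

*(ii) $k\le0$, $h<0$.* Here $g+y\ge2$, so $T\le-1-2|h|+2h^2<0$ and $\mathcal M>0$.

*(iii) $k>0$, $h=H_c<0$.* Equations (A3) and (A6) give $2k<\sigma<y$, so $\mathcal M>k(4Q+T)$. The coefficient of $h^2$ in $4Q+T$ is positive. The remaining part is linear in $h$, and equals $3+6y-y^2$ at $h=0$ and $9-y^2-2g(1+y)$ at $h=-1$. Both values are positive, because $y<3/2$ and $g(1+y)<(2-y)(1+y)\le9/4$.

*(iv) $k>0$, $h=H_c\ge0$.* Equations (A3) and (A6) give

$$
2k\ell\le y(1+h)=y\,[\ell+(1+g)h].
$$

Write $m_1=2y[3+(4g-1)y-k(1+g+gy)]-2k$. Apply the inequality above to the terms $-2kh\ell$ and $-k(1+y)^2\ell^2$, and use $m_0\ge4gy$. This gives

$$
\frac{\mathcal M}{y}\ge(3g-1)h^2+\gamma\,h\ell+\left(\tfrac32+3y-\tfrac12y^2\right)\ell^2,
$$

where

$$
\gamma=2g^2-\tfrac52g+\tfrac12+(2g^2+5g-1)\,y+\tfrac12(3g-1)\,y^2\ge-\tfrac9{32}.
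$$

Hence $\mathcal M/y\ge\frac12h^2-\frac9{32}h\ell+\frac32\ell^2>0$.

**4. Conclusion.** By Eq. (A1), $\dot k<0$ wherever $k=0$. An arc thus consists of an inner part with $k>0$, possibly followed by an outer part with $k\le0$.

First let $h=H_c$. At the center $E=2(1+g)/g^2>0$. In the inner part, Eq. (B4) gives $\dot E>0$ at any zero of $E$, so there can be no first zero. The coefficient of $W$ in Eq. (B2) tends to $-1$ at the center, and $W$ is bounded there. By Eq. (B3) and the positivity rule, $W\le0$ on the whole arc. Equation (B1) then gives $E>0$ in the outer part as well.

Now let $h=H_s$. At the surface $\mathsf Ah=f_0=0$, so $E=0$ and $W=N/y>0$. Where $k<0$, Eq. (B4) gives $\dot E<0$ at every zero of $E$. So $E$ is positive just below the surface and remains positive inward while $k<0$. Integrating Eq. (B2) inward and using Eq. (B3) shows that $W$ stays positive. Equation (B1) then gives $E>0$ where $k\ge0$. This proves Lemma 3. ∎
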